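\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\Z[\tfrac12]}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgr}{\operatorname{sgr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Thompson's group $F$ is not Liouville: a short proof]{A short proof that Thompson's group $F$ is~not~Liouville}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Kaimanovich's theorem that every strictly non-degenerate finitely supported random walk on Thompson's group $F$ has a non-trivial Poisson boundary. Each element of $F$ preserves the numerator modulo~4 of all but finitely many dyadic rationals. We average this residue by powers of the Markov operator, and one energy estimate shows that the limit is a non-constant bounded harmonic function. The argument needs neither transience, nor a description of the Schreier graph, nor convergence of sample paths, and it is independent of the recent proof that $F$ is non-amenable. The non-triviality of both of Kaimanovich's $\mu$-boundaries follows as a corollary.
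\end{abstract}

\maketitle

\section*{Introduction}

\textbf{A. General setup.}
\emph{Thompson's group} $F$ acts by piecewise linear maps on the set $\G$ of dyadic rationals of the open unit interval. A random walk on a group is \emph{Liouville} if its \emph{Poisson boundary} is trivial. Kaimanovich \cite{Kai17} proved that \emph{the random walk $(F,\mu)$ is not Liouville whenever the support of $\mu$ is finite and generates $F$ as a semigroup}. The measure $\mu$ is not assumed to be symmetric.

Two routes to this theorem are available. The original one has four stages. The simple random walk on the Schreier graph $\G$ is shown to be transient, by a drift computation or from the description of this graph by Savchuk \cite{Sav10}. A comparison theorem transfers transience to the walk driven by $\mu$. One then proves that certain data attached to the sample paths converge (configurations of break points, or ends of $\G$). Finally, one checks that the limit is not deterministic. Mishchenko \cite{Mis15} gave a proof for the simple random walk based on Savchuk's description, and Stankov \cite{Sta18,Sta19} extended the theorem to measures with a finite first moment.

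The second route passes through the \emph{non-amenability} of $F$, proved in 2026 by OpenAI \cite{OAI26} and streamlined by Kim -- Lodha \cite{KL26} and Juschenko \cite{Jus26}. Combined with a theorem of Furstenberg \cite{Fur73}, it excludes all non-degenerate Liouville measures on $F$. This is a stronger conclusion, and it draws on deeper input. For instance, the short version \cite{Jus26} rests on the theorem of Benyamini -- Sternfeld \cite{BS83}, which supplies a Lipschitz self-map of the Hilbert ball without approximate fixed points.

\medskip

\textbf{B. Main results.}
We prove Kaimanovich's theorem by \emph{constructing a harmonic function directly}. Put $\s(x)=1$ or $\s(x)=-1$ according to whether the numerator of $x\in\G$ is $1$ or $3$ modulo~4, and let $P$ be the Markov operator on $\G$ determined by $\mu$. The function $\s$ is harmonic outside a finite set, which bounds the energy of $\s-P^n\s$ uniformly in $n$. On the other hand, two elements of $F$ map the set $T=\G\cap(\frac12,\frac34)$ into disjoint parts of itself, so that the energy of a finitely supported function controls its $\ell^2$ norm on $T$. Hence \emph{averaging the functions $P^n\s$ produces a bounded harmonic function whose difference with $\s$ is square summable on $T$}. Such a function is not constant.

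Beyond the triangle inequality, the construction uses only a diagonal subsequence. It treats symmetric and non-symmetric measures alike, and it is enough for the support of $\mu$ to generate $F$ as a group.

\medskip

\textbf{C. Structure of the paper.}
Section~\ref{s:prelim} fixes the notation. The whole proof consists of the two lemmas of Section~\ref{s:action} and the estimate of Section~\ref{s:harm}. In Section~\ref{s:bdry} we deduce the more precise statements of \cite{Kai17} about two explicit $\mu$-boundaries. Section~\ref{s:concl} discusses more general step distributions.

\medskip

\textbf{D. Historical comments.}
The use of the action on $\G$ is due to Kaimanovich, and the closest earlier arguments are his construction of the end boundary and the note of Mishchenko. The set $T$ is the binary tree inside Savchuk's graph, and $\s$ is an arithmetic way of telling its two main branches apart; branches of this tree also produce the boundary behaviour in \cite{Mis15,Sta19}. Other almost invariant sets for Thompson's groups were found by Farley \cite{Far07}. For the Poisson boundary of the walk on $\G$ itself see M\"onch \cite{Mon26}.

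The analytic ideas are classical. Correcting a function of finite energy to a harmonic one is the \emph{Royden decomposition} of reversible networks, see Soardi \cite[Theorem~3.69]{Soa94}. That the Dirichlet form remains useful without reversibility is the idea behind the comparison theorem of Baldi -- Lohou\'e -- Peyri\`ere \cite{BLP77} and Varopoulos \cite{Var83}. Lemma~\ref{lem:poincare} is the usual passage from a paradoxical decomposition to a spectral gap, applied to $T$ only; it takes the place of the capacity estimate of \cite{Mis15}. The contribution of this note is to combine these ideas into a single estimate that bypasses the four stages listed above. None of the results just mentioned is used in the proof.

\section{Preliminaries} \label{s:prelim}

\subsection{The Liouville property} \label{sec:liouville}

Let $\mu$ be a probability measure on a countable group $G$. We write $\gr\mu$ and $\sgr\mu$ for the group and the semigroup with identity generated by $\supp\mu$. The measure is \textsf{non-degenerate} if $\gr\mu=G$, and \textsf{strictly non-degenerate} if $\sgr\mu=G$. A function $H:G\to\R$ is \textsf{$\mu$-harmonic} if
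$$
H(g)=\sum_s \mu(s)H(gs) \qquad\forall\,g\in G \;.
$$
The Poisson boundary of $(G,\mu)$ is trivial if and only if every bounded $\mu$-harmonic function is constant on $\sgr\mu$, see Kaimanovich -- Vershik \cite{KV83}. Applied to the left translates of a bounded $\mu$-harmonic function $H$, this condition gives $H(gs)=H(g)$ for all $g\in G$ and $s\in\supp\mu$. Thus, for non-degenerate $\mu$, one non-constant bounded $\mu$-harmonic function on $G$ makes the boundary non-trivial.

\subsection{The group $F$ and its action}

\textsf{Thompson's group} $F$ consists of the increasing homeomorphisms of $[0,1]$ made of finitely many affine pieces, with dyadic rational endpoints, of the form
\begin{equation} \label{eq:piece}
x\mapsto 2^k(x+d) \;, \qquad k\in\Z\,,\; d\in\Zd \;,
\end{equation}
see Cannon -- Floyd -- Parry \cite{CFP96}. We compose maps from left to right, so that $x.g=g(x)$ is a right action of $F$ on $\G=\Zd\cap(0,1)$.

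Until Section~\ref{s:concl}, $\mu$ is a non-degenerate finitely supported probability measure on $F$.

\subsection{The Markov operator and the energy}

For $u:\G\to\R$ put
$$
(gu)(x)=u(x.g) \;, \qquad Pu=\sum_g \mu(g)\,gu \;.
$$
Each $g$ permutes $\G$, so it acts isometrically on every $\ell^p(\G)$, and $P$ is a contraction of these spaces. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and the norm of $\ell^2(\G)$. Since $\|u-gu\|^2=2\langle u,u-gu\rangle$, the \textsf{energy} of $u\in\ell^2(\G)$ can be written in two ways:
\begin{equation} \label{eq:energy}
\D(u)=\langle u,u-Pu\rangle=\frac12\sum_g\mu(g)\,\|u-gu\|^2 \;.
\end{equation}

\section{Two properties of the dyadic action} \label{s:action}

\subsection{An almost invariant sign}

Write a non-zero dyadic rational as $x=m/2^n$ with $m$ odd and $n\in\Z$, and put
$$
\s(x)=
\begin{cases}
+1 \;, & m\equiv 1 \pmod 4 \;,\\
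-1 \;, & m\equiv 3 \pmod 4 \;.
\end{cases}
$$

\begin{lem} \label{lem:sign}
For every $g\in F$ the function $\s-g\s$ on $\G$ is finitely supported.
\end{lem}

\begin{proof}
Multiplication by $2^k$ does not affect $\s$, so on a piece \eqref{eq:piece} of $g$ we have $\s(x.g)=\s(x+d)$. If $x=m/2^n$, then $x+d=(m+2^nd)/2^n$. Therefore $\s(x+d)=\s(x)$ as soon as $n$ is so large that $2^nd\in4\Z$, which excludes only finitely many points of $\G$.
\end{proof}

\subsection{A Poincar\'e inequality}

Consider the elements of $F$
$$
a(x)=
\begin{cases}
x \;, & 0\le x\le\frac12 \;,\\
\frac x2+\frac14 \;, & \frac12\le x\le\frac34 \;,\\
x-\frac18 \;, & \frac34\le x\le\frac78 \;,\\
2x-1 \;, & \frac78\le x\le1 \;,
\end{cases}
\qquad
b(x)=
\begin{cases}
2x \;, & 0\le x\le\frac14 \;,\\
\frac x2+\frac38 \;, & \frac14\le x\le\frac34 \;,\\
x \;, & \frac34\le x\le1 \;,
\end{cases}
$$
and the set $T=\G\cap(\frac12,\frac34)$. In the coordinate $t=4x-2$, which identifies $T$ with $\G$, they act on $T$ as $t\mapsto\frac t2$ and $t\mapsto\frac{t+1}2$. That is, they prefix the binary expansion of $t$ with $0$ and $1$, respectively. Hence \emph{$T.a$ and $T.b$ are disjoint subsets of $T$, and $T$ lies in the orbit of the point $o=\frac58$}, which corresponds to $t=\frac12$. We write $\|u\|_T$ for the $\ell^2$ norm of the restriction of $u$ to $T$.

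\begin{lem} \label{lem:poincare}
There is a constant $C=C(\mu)$ such that
$$
\|u\|_T^2\le C\,\D(u) \qquad\forall\,u\in\ell^2(\G) \;.
$$
\end{lem}

\begin{proof}
By disjointness, $\|au\|_T^2+\|bu\|_T^2\le\|u\|_T^2$. So $\|cu\|_T\le\|u\|_T/\sqrt2$ for some $c\in\{a,b\}$, and then
$$
\|u-cu\|\ge\|u\|_T-\|cu\|_T\ge\tfrac14\|u\|_T \;.
$$
Write $a$ and $b$ as words of length at most $L$ in elements of $\supp\mu$ and their inverses, and let $\e>0$ be the least weight $\mu(s)$ of an element $s$ used. By \eqref{eq:energy}, each letter $s^{\pm1}$ moves $u$ by at most $\sqrt{2\D(u)/\e}$ in $\ell^2(\G)$. As the action is isometric, $\|u-cu\|\le L\sqrt{2\D(u)/\e}$. Thus $C=32L^2/\e$ will do.
\end{proof}

\section{A non-constant bounded harmonic function} \label{s:harm}

\begin{thm} \label{thm:main}
Let $\mu$ be a non-degenerate finitely supported probability measure on $F$. Then there is a function $h:\G\to[-1,1]$ such that
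$$
Ph=h \qquad\text{and}\qquad \|\s-h\|_T<\infty \;.
$$
The function $g\mapsto h(o.g)$ on $F$ is bounded, $\mu$-harmonic and non-constant. In particular, the Poisson boundary of $(F,\mu)$ is non-trivial.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:sign}, the function $q=\s-P\s$ belongs to $\ell^1(\G)$. So do the functions
$$
u_n=\s-P^n\s=q+Pq+\dots+P^{n-1}q \;.
$$
The first expression shows that $\|u_n\|_\infty\le2$, and the second that $u_n-Pu_n=q-P^nq$. Therefore, by Lemma~\ref{lem:poincare},
\begin{equation} \label{eq:key}
\|\s-P^n\s\|_T^2\le C\,\langle u_n,\,q-P^nq\rangle\le4C\,\|q\|_1 \qquad\forall\,n\ge0 \;.
\end{equation}
The averages
$$
h_N=\frac1N\bigl(\s+P\s+\dots+P^{N-1}\s\bigr)
$$
take values in $[-1,1]$ and satisfy $\|h_N-Ph_N\|_\infty\le2/N$. Let $h$ be the pointwise limit of a subsequence. Then $Ph=h$. The bound \eqref{eq:key} passes to averages and to pointwise limits, so $\|\s-h\|_T<\infty$.

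Consequently, $h$ has the same sign as $\s$ at all but finitely many points of $T$. But $\s$ takes each of its values infinitely often on $T$, since
$$
\s\bigl(\tfrac12+2^{-n}\bigr)=1 \;, \qquad \s\bigl(\tfrac12+3\cdot2^{-n}\bigr)=-1 \qquad\forall\,n\ge4 \;.
$$
Thus $h$ is not constant on $T\subset o.F$, and $g\mapsto h(o.g)$ is not constant on $F$. This function is $\mu$-harmonic because $Ph=h$.
\end{proof}

\section{Non-trivial behaviour at infinity} \label{s:bdry}

The proof of the main theorem is complete. We now show that the two explicit boundaries of \cite{Kai17} can be recovered from it. They are defined, and their convergence is obtained from transience, as in that paper; transience itself is now a consequence of Theorem~\ref{thm:main}.

\subsection{Configurations and ends}

For $g\in F$ and $x\in\G$ let $\C_g(x)$ be the base~2 logarithm of the ratio of the right and the left slopes of $g$ at $x$. We only need to know that each \textsf{configuration} $\C_g:\G\to\Z$ is finitely supported, and that
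\begin{equation} \label{eq:cocycle}
\C_{gs}(x)=\C_g(x)+\C_s(x.g) \;, \qquad \C_a(\tfrac12)=-1 \;.
\end{equation}
These properties also hold if slopes are measured as in \cite{Kai17}, after a piecewise linear identification of $(0,1)$ with $\R$, so either convention may be used.

Joining $x$ to $x.s$ for all $s\in\supp\mu$ turns $\G$ into a locally finite \textsf{Schreier graph}. It is connected because $F$ acts transitively on $\G$ \cite{CFP96}. Its \textsf{space of ends} $\partial\G$ does not depend on the finite generating set.

\subsection{The two $\mu$-boundaries}

Let $g_n=s_1s_2\cdots s_n$, where the increments $s_i$ are independent and $\mu$-distributed. A \textsf{$\mu$-boundary} is an equivariant quotient of the Poisson boundary.

\begin{thm}[Kaimanovich] \label{thm:bdry}
Let $\mu$ be a strictly non-degenerate finitely supported probability measure on $F$. Almost surely, for every $x\in\G$,
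\begin{itemize}
\item[(i)] the sequence $\C_{g_n}(x)$ stabilizes at a value $\C_\infty(x)$;
\item[(ii)] the sequence $x.g_n$ converges to an end $\w_x\in\partial\G$.
\end{itemize}
The distributions of $\C_\infty$ and of $(\w_x)_{x\in\G}$ make $\Z^\G$ and $(\partial\G)^\G$ non-trivial $\mu$-boundaries.
\end{thm}

\begin{proof}
The Markov chain $(x.g_n)$ is irreducible, and the bounded martingale $h(x.g_n)$ converges almost surely. If the chain were recurrent, it would visit every point infinitely often, and $h$ would be constant. So it almost surely leaves every finite set for good. This gives (ii). It also gives (i), because by \eqref{eq:cocycle} the value $\C_{g_n}(x)$ can change only when $x.g_n$ lies in the finite set $\bigcup_{s\in\supp\mu}\supp\C_s$. Both limits are shift invariant functions of the sample path. They are equivariant for the actions $\C\mapsto\C_g+g\C$ and $(\w_x)\mapsto(\w_{x.g})$, and hence define $\mu$-boundaries.

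Choose $k$ such that the event $\{g_k=a\}$ has positive probability. Since $a$ fixes $\frac12$, formula \eqref{eq:cocycle} shows that the law of $\C_\infty(\frac12)$ conditioned on this event is its unconditional law shifted by $-1$. Thus $\C_\infty$ is not almost surely constant.

By Lemma~\ref{lem:sign}, the function $\s$ changes sign along finitely many edges only, so it extends continuously to $\partial\G$. Hence
$$
P^n\s(x)=\E\,\s(x.g_n)\longrightarrow\E\,\s(\w_x) \;,
$$
and $h(x)=\E\,\s(\w_x)$. If all $\w_x$ were almost surely constant, $h$ would take only the values $\pm1$. The equation $Ph=h$ would then force $h$ to agree at the endpoints of every edge, contrary to Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks} \label{s:concl}

\subsection{More general step distributions}

The construction of $h$ needs finiteness of $\supp\mu$ only to ensure that $q\in\ell^1(\G)$; for general $\mu$ the equation $Ph=h$ follows by dominated convergence. The function $g\mapsto\|\s-g\s\|_1$ is finite and subadditive, so it is bounded by a multiple of the word length in $F$. Therefore Theorem~\ref{thm:main} holds, with the same proof, for all non-degenerate measures with a \emph{finite first moment}. For strictly non-degenerate measures this is the result of Stankov \cite{Sta18,Sta19}.

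Moreover, $a$ and $b$ entered that proof only through their restrictions to $T$. If $\gr\mu$ is any subgroup of $F$ containing two elements with these restrictions, the same argument gives a non-constant bounded $\mu$-harmonic function on $\gr\mu$.

\subsection{The limits of the method}

Some condition on the tails of $\mu$ is necessary for a construction on $\G$ to succeed. Juschenko -- Zheng \cite{JZ18} found a symmetric non-degenerate measure on $F$ for which all bounded harmonic functions on $\G$ are constant. Thus our argument does not give the non-amenability of $F$. For the same reason, the existence of the function $h$ on $\G$ is not supplied by the second route described in the Introduction, which does not distinguish between non-degenerate measures.

\end{document}
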